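\documentclass[10pt]{amsart}
\usepackage{amsthm, amssymb, amscd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ho}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem*{Main}{Main Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
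\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\title[Rigidity of universal moduli spaces]{Rigidity of the compactified universal moduli spaces of vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Caporaso's compactified universal Jacobian and Pandharipande's compactified universal moduli space of vector bundles have no non-trivial deformations, in every rank and degree, once the genus is at least seven. Deformations which change the singularities are included. The same holds for the Hilbert compactification in the coprime case.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 2$, and let $U(C;\chi,r)$ be the moduli space of semistable vector bundles of rank $r$ and Euler characteristic $\chi$ on $C$. This variety can be deformed by deforming $C$. Narasimhan and Ramanan \cite{NR} proved that, for $r\ge 2$ coprime to $\chi$ and fixed determinant, there are no other small deformations. As $C$ varies, the spaces $U(C;\chi,r)$ fit into a projective variety
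$$
\Ub=\Ub(g;\chi,r)\lra \overline{M}_g ,
$$
constructed by Caporaso \cite{Ca} for $r=1$ and by Pandharipande \cite{Pa} in general. The curve is now part of the moduli problem, and one is led to ask whether $\Ub$ can be deformed at all.

For curves without bundles, this question goes back to Kapranov, who predicted that the moduli stack of stable curves is rigid. Hacking \cite{Ha} proved the prediction and showed that the coarse space $\overline{M}_g$ has no locally trivial deformations. Fanelli and Massarenti \cite{FM} obtained related results in arbitrary characteristic. To our knowledge, the question for $\Ub$ has not been answered, even for $r=1$. It does not follow from the theorems just quoted, for three reasons.
\begin{enumerate}
\item The fibres have deformations which do not come from the curve. For example, a Jacobian has $g^2$ of them.
\item The theorem of Narasimhan and Ramanan says nothing about the fibres over nodal curves, which are in general singular and reducible. A deformation of $\Ub$ might be concentrated along these fibres.
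\item The variety $\Ub$ can be singular in codimension two, so that its deformations need not be locally trivial.
\end{enumerate}

We shall work on a smooth stack $\V$ whose coarse space $V$ is an open subset of $\Ub$ with a complement of codimension at least two. For $r\ge2$, it is the stack of stable vector bundles on stable curves, with the scalar automorphisms removed. For $r=1$, it is slightly larger (see Section~\ref{sec:V}). The fibres of $\V$ over nodal curves need not be complete. Nevertheless, the boundary of $\V$ is swept out by families of framed bundles on which every regular function is constant, and on which the normal bundle of the boundary comes from a line bundle of negative degree on a projective curve. These families take the place of complete test curves. With their help, we deal with both (2) and (3), and obtain the following result.

\begin{Main}
Let $r\ge 1$ and $\chi$ be arbitrary integers, and let $g\ge 4$. Assume that $g\ge 7$ if $r=2$, and that $g\ge 5$ if $r=3$.
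\par
{\rm i)} We have $H^0(\V,T_\V)=H^1(\V,T_\V)=0$.
\par
{\rm ii)} Let $Z$ be a normal variety which contains $V$ as an open subset with a complement of codimension at least two. Then every first order deformation of $Z$ is trivial. In particular, $\Ub(g;\chi,r)$ is rigid.
\end{Main}

\begin{Rem*}
i) No coprimality is assumed, and the deformations in ii) are arbitrary flat deformations. They are not required to preserve a polarization, the singularities, or the morphism to $\overline{M}_g$.
\par
ii) We do not decide the cases of small genus which are excluded above. The extra bounds in ranks two and three are used only to make the locus of non-stable bundles sufficiently small.
\par
iii) The use of Hecke correspondences in Section~\ref{sec:hecke} is due to Narasimhan and Ramanan. The negativity of the normal bundle of the boundary also plays a role in Hacking's proof, and his theorem is one of our inputs.
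\end{Rem*}

In the last section, we draw the consequences for families of projective varieties and for the compactification by vector bundles on semistable curves which was constructed in \cite{Schm}.

\subsection*{Notation}
We work over $\C$. Stacks are algebraic and locally of finite type, and points are $\C$-valued. The integers $g$, $r$, and $\chi$ are as in the Main Theorem. We write $\M\subset\Mb$ for the stacks of smooth and of stable curves of genus $g$, $\Delta=\Delta_0+\Delta_1+\cdots$ for the reduced boundary divisor, and $\Ho$ for the Hodge bundle. The fibre of $\Ho^\vee$ at $C$ is $H^1(C,\Oh_C)$. The sheaf of traceless endomorphisms of a vector bundle $E$ is $\ad E$. Pullbacks along evident morphisms are often omitted. A variety is \emph{rigid} if each of its flat deformations over $\C[\varepsilon]/(\varepsilon^2)$ is trivial.

\section{Preliminaries}

\subsection{Extension and descent}

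The following three lemmas are standard.

\begin{Lem}\label{local}
Let $\F$ be a vector bundle on a smooth stack $\mathcal X$.
\par
{\rm i)} If $A\subset\mathcal X$ is closed of codimension at least $c$, then $H^i(\mathcal X,\F)\to H^i(\mathcal X\setminus A,\F)$ is bijective for $i\le c-2$ and injective for $i=c-1$.
\par
{\rm ii)} Let $D\subset \mathcal X$ be a reduced divisor with finitely many irreducible components. If $H^0(D,\F(mD)|_D)=0$ for all $m\ge1$, then $H^1(\mathcal X,\F)\to H^1(\mathcal X\setminus D,\F)$ is injective.
\end{Lem}

\begin{proof}
In i), the local cohomology sheaves $\mathcal H^j_A(\F)$ vanish for $j<c$. In ii), the kernel is a quotient of $H^0(\mathcal X,\F(*D)/\F)$. A non-zero section of $\F(*D)/\F$ has a largest pole order $m\ge 1$ along the components of $D$. Its leading term is a non-zero section of $\F(mD)|_D$.
\end{proof}

\begin{Lem}\label{descent}
Let $f\colon\mathcal X\to\mathcal S$ be a smooth surjective morphism of reduced stacks. A regular function on $\mathcal X$ which is constant on the fibres over a dense set of points of $\mathcal S$ is the pullback of a regular function on $\mathcal S$. In particular, $f_*\Oh_{\mathcal X}=\Oh_{\mathcal S}$ if the fibres over a dense set of points carry only constant functions.
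\end{Lem}

\begin{proof}
The stack $\mathcal X\times_{\mathcal S}\mathcal X$ is reduced, and its projection to $\mathcal S$ is open. The two pullbacks of the function therefore agree on a dense set of points, hence everywhere. Now apply faithfully flat descent.
\end{proof}

\begin{Lem}[cf.\ \cite{Schl}]\label{normal}
Let $Z$ be a normal variety and $j\colon Z'\hookrightarrow Z$ an open subset with a complement of codimension at least two. A first order deformation of $Z$ which is trivial on $Z'$ is trivial.
\end{Lem}

\begin{proof}
The structure sheaf $\mathcal A$ of the deformation is an extension of $\Oh_Z$ by $\Oh_Z$. Since $\Oh_Z=j_*\Oh_{Z'}$, the map $\mathcal A\to j_*(\mathcal A|_{Z'})$ is an isomorphism of $\C[\varepsilon]$-algebras. Hence $\mathcal A\cong j_*\Oh_{Z'}[\varepsilon]=\Oh_Z[\varepsilon]$.
\end{proof}

\subsection{Pandharipande's moduli space and the stack $\V$}\label{sec:V}

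Let $C$ be a stable curve of genus $g$ with irreducible components $C_i$, and put
$$
e_i:=\deg\omega_C|_{C_i}>0,\qquad \mu:=\frac{\chi}{r(2g-2)} .
$$
A torsion free sheaf $E$ which has rank $r$ on every component and Euler characteristic $\chi$ is \emph{semistable} if $\chi(F)\le \mu\sum_i s_ie_i$ for every subsheaf $F$, where $s_i$ is the rank of $F$ on $C_i$. It is \emph{stable} if the inequality is strict for $0\neq F\neq E$.

By \cite{Pa}, $\Ub$ is an irreducible projective variety of dimension $3g-3+r^2(g-1)+1$. Its points are the isomorphism classes of pairs $(C,E)$ with $E$ polystable, and it is a geometric quotient along the stable pairs. By Faltings's description \cite{Fa} of the deformations of a torsion free sheaf at a node, the stack of pairs $(C,E)$ is normal, and it is smooth for $r=1$. Hence $\Ub$ is normal.

If $r\ge2$, let $\V$ be the $\mathbb G_m$-rigidification of the stack of pairs $(C,E)$ in which $E$ is a stable vector bundle.

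If $r=1$, a curve with a separating node need not carry any stable line bundle, and we modify the definition. Let $\overline{\mathcal P}\to\Mb$ be Simpson's relative moduli space \cite{Si} of semistable sheaves of rank one. It is normal, it is representable and projective over $\Mb$, and its coarse space is $\Ub$. Let $\V\subset\overline{\mathcal P}$ be the locus of polystable sheaves which are locally free at all non-separating nodes.

In both cases, the relative Jacobian $\Pic^0$ of line bundles of multidegree zero acts on $\V$ by tensor product. We write $\pi\colon\V\to\Mb$ for the projection and set
$$
D:=\pi^{-1}(\Delta),\qquad \U:=\V\setminus D .
$$

\begin{Prop}\label{basic}
{\rm i)} The morphism $\pi$ is representable and smooth. Its relative tangent bundle is
$$
T_\pi=\pi^*\Ho^\vee\oplus T^0 ,
$$
where $T^0$ is the vector bundle with fibres $H^1(C,\ad E)$. For $r=1$, we have $T^0=0$.
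\par
{\rm ii)} The morphism $\pi$ is surjective. The coarse space $V$ of $\V$ is an open subset of $\Ub$ whose complement has codimension at least two.
\end{Prop}

\begin{proof}
i) Let $r\ge2$. Stable bundles are simple, and deformations of a vector bundle along a deformation of the curve are unobstructed. The relative tangent space is $H^1(C,\End\, E)$, and the trace splits it as asserted.

Let $r=1$ and $(C,F)\in\V$. The stable summands of $F$ are line bundles on subcurves, and these subcurves form a tree. Choose a root of this tree, twist every other summand by the node which points towards the root, and glue. The result is a line bundle $L$ with a filtration whose quotients are the summands of $F$. Thus $L$ is semistable and S-equivalent to $F$.

Extend $L$ over a small \'etale neighbourhood $S$ of $C$. A destabilizing subcurve in a nearby fibre specializes to one in $C$, so it meets its complement only in separating nodes. Therefore $A\mapsto A\otimes L$ defines a birational morphism $\Pic^0_S\to\overline{\mathcal P}_S$ with image in $\V$. It is injective on points, because $A$ is determined by its pullback to the normalization at the separating nodes. By Zariski's main theorem, it is an open immersion. Hence $\V$ is open in $\overline{\mathcal P}$ and smooth over $\Mb$, and the action of $\Pic^0$ identifies $T_\pi$ with $\pi^*\Ho^\vee$.

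ii) We claim that the fibre of $\Ub\setminus V$ over $C$ has dimension at most $r^2(g-1)$, and at most $r^2(g-1)-1$ if $C$ is smooth. This gives the codimension statement. It also gives surjectivity, because all fibres of $\Ub\to\overline M_g$ have dimension at least $r^2(g-1)+1$.

For $r=1$, the fibre in question is covered by finitely many torsors under Jacobians of partial normalizations of $C$. In each of them, a non-separating node is normalized, so that the dimension is at most $g-1$.

Let $r\ge2$, and let $g_i$ be the geometric genus of $C_i$. For a multirank $\mathbf s=(s_i)$, put
$$
q(\mathbf s):=\sum_i s_i^2(g_i-1)+\sum_{\text{nodes}}s_is_j ,
$$
where $C_i$ and $C_j$ carry the two branches of the node. For $\mathbf r=(r,\dots,r)$, we have $q(\mathbf r)=r^2(g-1)$. A torsion free sheaf of multirank $\mathbf s$ is determined by a vector bundle on the normalization of $C$ and, for each node, a quotient of some dimension $a\le\min(s_i,s_j)$ of the sum of the two fibres over the node. It is locally free at the node if and only if $a=s_i=s_j$ (see \cite{Se}, Part~8). The quotient depends on $a(s_i+s_j-a)\le s_is_j$ parameters. Stable sheaves have a one-dimensional automorphism group, so those of multirank $\mathbf s$ depend on at most $q(\mathbf s)+1$ parameters. Those of multirank $\mathbf r$ which are not locally free depend on at most $q(\mathbf r)$ parameters.

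For $\mathbf s\neq 0,\mathbf r$ with $0\le s_i\le r$, one computes
$$
\beta(\mathbf s):=q(\mathbf r)-q(\mathbf s)-q(\mathbf r-\mathbf s)=\sum_i e_is_i(r-s_i)+\sum_{\text{nodes}}(s_i-s_j)^2 .
$$
If $\mathbf s$ is constant, then $\beta(\mathbf s)\ge 2g-2$. Otherwise, $s_i\neq s_j$ at some node. Then either $|s_i-s_j|\ge2$, or one of $s_i,s_j$ lies strictly between $0$ and $r$. In all cases, $\beta(\mathbf s)\ge2$. Finally, the polystable sheaves with $m\ge2$ summands of multiranks $\mathbf s^1,\dots,\mathbf s^m$ depend on at most
$$
\sum_k \bigl(q(\mathbf s^k)+1\bigr)=q(\mathbf r)+m-\frac12\sum_k\beta(\mathbf s^k)
$$
parameters. This is at most $q(\mathbf r)$, and at most $q(\mathbf r)-2m$ if $C$ is smooth.
\end{proof}

\subsection{Auxiliary results on the moduli of curves}

\begin{Thm}[Hacking \cite{Ha}]\label{hacking}
We have $H^1(\Mb,T_{\Mb})=0$.
\end{Thm}

\begin{Lem}\label{hodge}
{\rm i)} We have $H^1(\Mb,\Ho^\vee)=0$.
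\par
{\rm ii)} The bundles $\Ho^\vee$, $T_\M$, $\Ho^\vee\otimes\Ho^\vee$, and $\Ho^\vee\otimes T_\M$ have no non-zero sections on $\M$.
\end{Lem}

\begin{proof}
i) Let $p\colon\Mb_{g,1}\to\Mb$ be the universal curve, so that $R^1p_*\Oh=\Ho^\vee$. Pullback along $p$ is injective on cohomology with complex coefficients, hence on $H^3(\Oh)$. By the Leray spectral sequence, $H^1(\Mb,\Ho^\vee)$ is therefore a quotient of $H^2(\Mb_{g,1},\Oh)$. The latter group vanishes, since $H^2(\Mb_{g,1},\mathbb Q)$ is spanned by divisor classes \cite{AC}.

ii) By Noether's theorem, $\Sym^2\Ho\to\Omega_\M$ is generically surjective, so that $T_\M$ is a subsheaf of $\Ho^\vee\otimes\Ho^\vee$. It is thus enough to show that $\Ho$ is ample on a family of complete curves which covers a dense subset of $\M$.

Let $M^0$ be the locus of smooth curves without non-trivial automorphisms. As $g\ge4$, its complement in the Satake compactification of $M_g$ has codimension at least two. A general complete intersection curve $B$ therefore lies in $M^0$. By the Lefschetz theorem \cite{GM}, $\pi_1(B)\to\pi_1(M^0)$ is onto, so that the monodromy group of the family over $B$ is $\mathrm{Sp}_{2g}(\Z)$. By Fujita's theorem (\cite{Fu}, \cite{CD}), $\Ho|_B$ is the sum of an ample bundle and a unitary flat bundle which comes from a local subsystem of $R^1p_*\C$. That local system is irreducible of rank $2g$, so the flat summand is zero.
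\end{proof}

\subsection{Framed bundles and Hecke correspondences}\label{sec:hecke}

Let $\mathcal X\to S$ be a family of smooth projective curves of genus $h\ge2$ over a smooth connected Deligne--Mumford stack. Let $x_1,\dots,x_k$ be disjoint sections, $k\ge0$, and let $\mathcal X^\circ$ be their complement. We denote by $\Q_d\to S$ the stack of vector bundles of rank $r$ and degree $d$ on the fibres, together with a frame at each $x_j$. It is smooth over $S$ and connected. The universal bundle is called $E$, and $\Q_d^{\rm s}\subset\Q_d$ is the open substack on which it is stable.

Let $r\ge2$. By Riemann--Roch, the stack of bundles together with a subbundle of rank $s$ and slope at least $d/r$ has dimension at most $(r^2-s(r-s))(h-1)$. Consequently,
\begin{equation}\label{codim}
\operatorname{codim}\bigl(\Q_d\setminus\Q^{\rm s}_d\bigr)\ \ge\ (r-1)(h-1)
\end{equation}
in every fibre over $S$. For $r=1$, we have $\Q^{\rm s}_d=\Q_d$.

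\begin{Prop}[cf.\ \cite{NR}]\label{hecke}
Let $r\ge2$, and let $N$ be a line bundle on $S$. For all $i$, we have
$$
H^i\bigl(\Q_d\times_S\mathcal X^\circ,\ \ad E\otimes N\bigr)\ \cong\ H^{i-1}\bigl(\Q_{d-1}\times_S\mathcal X^\circ,\ T_{\mathcal X/S}\otimes N\bigr).
$$
\end{Prop}

\begin{proof}
Let $a\colon\mathcal H\to\Q_d\times_S\mathcal X^\circ$ be the bundle of one-dimensional quotients $E_z\to\ell$, and let $K\subset E_z$ be the kernel. The bundle $E':=\ker(E\to\ell)$ inherits the frames, since $z\ne x_j$. There is an exact sequence
$$
0\lra \ell\otimes\Omega_{\mathcal X/S,z}\lra E'_z\lra K\lra 0 .
$$
It identifies $\mathcal H$ with the bundle of lines in $E'_z$. This gives a second projective bundle $b\colon\mathcal H\to\Q_{d-1}\times_S\mathcal X^\circ$. The relative tangent bundles are $T_a=\Hom(K,\ell)$ and $T_b=\Hom(\ell\otimes\Omega_{\mathcal X/S},K)$, so that $T_a=\Omega_b\otimes T_{\mathcal X/S}$. Since $Ra_*T_a=\ad E$ and $Rb_*\Omega_b=\Oh[-1]$, both sides of the assertion are equal to $H^i(\mathcal H,T_a\otimes N)$.
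\end{proof}

The next lemma combines the uniformization of bundles on a curve (cf.\ \cite{BL}) with the fact that a sufficiently general semi-abelian variety has only constant functions (cf.\ \cite{Br}).

\begin{Lem}\label{constant}
Let $S$ be a point, and write $X$ for $\mathcal X$. Assume that $k\le1$, or that $k=2$ and $\Oh_X(x_1-x_2)$ has infinite order. Then every regular function on $\Q_d$ is constant.
\end{Lem}

\begin{proof}
The case $k=0$ follows from the case $k=1$, so let $k\ge1$. Let $P$ be the variety of framed line bundles of degree $d$. The determinant $\Q_d\to P$ is smooth and surjective.

Suppose that $E$ and $E'$ have isomorphic framed determinants, and choose a point $z\neq x_1,\dots,x_k$. On the affine curve $X\setminus\{z\}$, both bundles are isomorphic to $\Oh^{\oplus (r-1)}\oplus\det E$, compatibly with the determinants. The group $\mathrm{SL}_r(\C)$ is generated by elementary matrices, and on an affine curve the values of a section at finitely many points may be prescribed. We may therefore choose the isomorphism between $E$ and $E'$ over $X\setminus\{z\}$ so that it respects the frames. For large $n$, both $E$ and $E'$ are then subsheaves of $E(nz)$, with quotients of length $rn$ supported at $z$. The set of all such subsheaves is the image of a tower of projective bundles. Thus $E$ and $E'$ lie in the image of a connected projective variety mapping to $\Q_d$.

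By Lemma~\ref{descent}, every regular function on $\Q_d$ comes from $P$. For $k=1$, the variety $P=\Pic^d(X)$ is projective. For $k=2$, it is the $\mathbb G_m$-torsor of the algebraically trivial line bundle $\Lambda$ on $\Pic^d(X)$ which corresponds to $x_1-x_2$. Then $H^0(P,\Oh)=\bigoplus_{m\in\Z}H^0(\Lambda^{\otimes m})=\C$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Computations over the smooth curves}

\begin{Prop}\label{interior}
{\rm i)} We have $\pi_*\Oh_\V=\Oh_{\Mb}$, and the restriction of $R^1\pi_*\Oh_\V$ to $\M$ is isomorphic to $\Ho^\vee$.
\par
{\rm ii)} We have $H^0(\U,T^0)=H^1(\U,T^0)=0$.
\end{Prop}

\begin{proof}
For $r=1$, the stack $\U$ is a torsor under the universal Jacobian, and Lemma~\ref{descent} is all we need. So let $r\ge2$. We apply Section~\ref{sec:hecke} to the universal curve $\mathcal X\to S=\M$, with $k=0$ and $d=\chi+r(g-1)$. The stack $\Q_d^{\rm s}$ is a $\mathbb G_m$-gerbe over $\U$, so that pullback to $\Q_d^{\rm s}$ does not change cohomology. By \eqref{codim} and our assumptions on $g$, its complement in $\Q_d$ has codimension at least four.

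i) By Lemmas \ref{constant} and \ref{local}, the fibres of $\pi$ over $\M$ carry only constant functions. Lemma~\ref{descent} gives the first statement.

For the second one, we show that $\det\colon\Q_d\to\Pic^d$ induces an isomorphism on the first direct images of the structure sheaves on $\M$. By Lemma~\ref{local}, it does not matter whether we use $\Q_d$ or $\Q^{\rm s}_d$. The question is \'etale local on $\M$, so we may choose a section $z$ of the curve. The Hecke correspondence at $z$ is a projective bundle over both $\Q_d$ and $\Q_{d-1}$, compatibly with the isomorphism $\Pic^d\cong\Pic^{d-1}$ given by $z$. We may therefore assume $d=1$. In that case, the moduli space of stable bundles is smooth and projective over $\Pic^1$, with Fano fibres, and the assertion follows from Kodaira vanishing.

ii) Stable bundles have no traceless endomorphisms, so that
$$
H^i(\U,T^0)=H^{i+1}\bigl(\Q^{\rm s}_d\times_\M\mathcal X,\ad E\bigr).
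$$
For $i\le1$, Lemma~\ref{local} allows us to replace $\Q^{\rm s}_d$ by $\Q_d$. Proposition~\ref{hecke} and the Leray spectral sequence then give
$$
H^i(\U,T^0)=H^{i}\bigl(\Q_{d-1}\times_\M\mathcal X,T_{\mathcal X/\M}\bigr)=H^{i-1}(\Q_{d-1},T_\M).
$$
This is zero for $i=0$. For $i=1$, it equals $H^0(\M,T_\M)$ by Lemmas \ref{constant} and \ref{descent}, and this group vanishes by Lemma~\ref{hodge}.
\end{proof}

\subsection{A vanishing theorem for moving frames}

In this section, $X$ is a smooth projective curve of genus $h\ge g/2$. The assumptions of the Main Theorem imply $h\ge2$ and, for $r\ge2$,
\begin{equation}\label{three}
(r-1)(h-1)\ge3 .
\end{equation}

\begin{Def}
A \emph{test curve} for $X$ is a smooth connected projective curve $B$, together with morphisms $x_1,\dots,x_k\colon B\to X$ of one of the following two types.
\begin{enumerate}
\item[(A)] $k=1$, $B=X$, and $x_1$ is the identity.
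\item[(B)] $k=2$, and $(x_1,x_2)\colon B\to X\times X$ is non-constant and avoids the diagonal.
\end{enumerate}
\end{Def}

The difference map $X\times X\to\Pic^0(X)$ has the diagonal as its fibre over the origin, and its other fibres are finite. Pulling back hyperplane sections which miss the origin, we obtain a test curve of type (B) through any given point outside the diagonal. On every test curve of type (B), the class of $x_1(b)-x_2(b)$ is non-constant. Hence it has infinite order for all but countably many $b\in B$.

Given a test curve, we apply Section~\ref{sec:hecke} to the family $\mathcal X=B\times X$ over $S=B$. Let $\mathcal T$ be the vector bundle on $\Q^{\rm s}_d$ with fibres $H^1(X,\End\, E)$.

\begin{Prop}\label{moving}
{\rm i)} For all but countably many $b\in B$, the fibres of $\Q_d$ and of $\Q_d^{\rm s}$ over $b$ carry only constant functions.
\par
{\rm ii)} If $N$ is a line bundle of negative degree on $B$, then
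$$
H^0(\Q_d^{\rm s},N)=0\qquad\text{and}\qquad H^0(\Q^{\rm s}_d,\mathcal T\otimes N)=0 .
$$
\end{Prop}

\begin{proof}
Part i) follows from Lemma~\ref{constant}, \eqref{codim}, and \eqref{three}. By Lemma~\ref{descent}, a line bundle of negative degree on $B$ then has no non-zero sections on $\Q_d$ or on $\Q_d^{\rm s}$. This proves the first statement of ii). It also takes care of the summand $H^1(X,\Oh_X)\otimes\Oh$ of $\mathcal T$, and thus of the case $r=1$.

Let $r\ge2$. The sections of the traceless summand of $\mathcal T\otimes N$ form the group
$$
H^1(\Q^{\rm s}_d\times X,\ad E\otimes N)=H^1(\Q_d\times X,\ad E\otimes N),
$$
where we have used \eqref{three} and Lemma~\ref{local}~i). Let $\Gamma_j\subset\Q_d\times X$ be the graph of $x_j$. These divisors are disjoint and isomorphic to $\Q_d$. The normal bundle of $\Gamma_j$ is $x_j^*T_X$, and the frame trivializes $\ad E$ on $\Gamma_j$. Hence the restriction of $(\ad E\otimes N)(m\Gamma_j)$ to $\Gamma_j$ is a sum of copies of $N\otimes x_j^*T_X^{\otimes m}$. For $m\ge1$, this line bundle has negative degree on $B$, so it has no non-zero sections on $\Gamma_j$. By Lemma~\ref{local}~ii) and Proposition~\ref{hecke}, our group injects into
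$$
H^1(\Q_d\times_B\mathcal X^\circ,\ad E\otimes N)=H^0(\Q_{d-1}\times_B\mathcal X^\circ,T_X\otimes N)=H^0(\mathcal X^\circ,T_X\otimes N).
$$
The last equality follows from i) and Lemma~\ref{descent}.

Here $\mathcal X^\circ$ is the complement of the graphs of the $x_j$ in $B\times X$. A section of $T_X\otimes N$ with a pole of order $m\ge1$ along the graph of $x_j$ would give a non-zero section of $N\otimes x_j^*T_X^{\otimes(m+1)}$ on $B$, which is impossible. So every section extends to $B\times X$, and it vanishes because $H^0(X,T_X)=0$.
\end{proof}

\subsection{Test families in the boundary}\label{sec:test}

Let $C$ be a stable curve of genus $g$ with exactly one node. There are two cases.
\begin{enumerate}
\item[(A)] $C$ is obtained by gluing smooth curves $X$ and $Y$ at points $x\in X$ and $y\in Y$. We choose the names so that $X$ has genus at least $g/2$.
\item[(B)] $C$ is obtained by identifying two points of a smooth curve $X$ of genus $g-1$.
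\end{enumerate}
Every point of $\V$ over $C$ is represented by a vector bundle $E$. We write $E_X$ and $E_Y$ for its pullbacks to $X$ and $Y$. Let $D^\circ\subset D$ be the set of points over curves with one node for which these pullbacks are stable on the components of genus at least two and semistable on a component of genus one.

The set $D^\circ$ is open and dense in $D$. Indeed, $\pi$ is smooth, the pullback of bundles to the normalization is a smooth morphism of stacks, and the conditions just imposed are open and dense for bundles on a smooth curve. For the same reason, $D^\circ\times_\Delta D^\circ$ is dense in $D\times_\Delta D$. Both $D$ and $D\times_\Delta D$ are reduced.

Let $(C,E)\in D^\circ$. Choose a test curve $B$ for $X$, of the corresponding type, which passes through the point or the pair of points over the node. Gluing along the moving points yields a morphism $\gamma\colon B\to\Delta$ which depends only on $C$ and $B$. In Case~(A), we also fix a frame of $E_Y$ at $y$. For $d:=\deg E_X$, every point of $\Q_d^{\rm s}$ over $b$ then defines a vector bundle on the curve $\gamma(b)$. In Case~(A), we glue the framed bundle on $X$ to the fixed framed bundle $E_Y$. In Case~(B), we identify its two framed fibres.

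\begin{Prop}\label{test}
The gluing defines a morphism $\varphi\colon\Q_d^{\rm s}\to D$ over $\gamma$ whose image contains $(C,E)$. It has the following properties.
\par
{\rm i)} The line bundle $N:=\gamma^*\Oh(\Delta)$ has negative degree.
\par
{\rm ii)} The bundles $\gamma^*\Ho^\vee$ and $\gamma^*T_{\Mb}$ are successive extensions of line bundles of non-positive degree.
\par
{\rm iii)} There is an exact sequence $0\to W\otimes\Oh\to\varphi^*T_\pi\to\mathcal T\to0$, where $W$ is a vector space.
\end{Prop}

We call $\varphi$ a \emph{test family} through $(C,E)$.

\begin{proof}
We first check that a glued bundle $G$ defines a point of $\V$. For $r=1$, this depends only on the multidegree. For $r\ge2$, we have to show that $G$ is stable (cf.\ \cite{Te}). Let $F\subset G$ be a non-zero proper subsheaf. If $F$ has rank $r$ everywhere, the required inequality is clear, so we exclude this case. Let $F_X\subset G_X$ and $F_Y\subset G_Y$ be the subbundles generically generated by $F$.

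In Case~(B), let $s$ be the rank of $F$. The stability of $G_X$ gives
$$
\chi(F)\le\chi(F_X)-s<\frac sr\,\chi(G_X)-s=\frac sr\,\chi .
$$
In Case~(A), put $\alpha_X:=\chi(E_X)/r-\mu e_X$ and $\alpha_Y:=\chi(E_Y)/r-\mu e_Y$. Then $\alpha_X+\alpha_Y=1$, and both numbers are positive, since $E_X$ and $E_Y$ are quotients of the stable bundle $E$. If $F$ has multirank $(s,t)$, then
$$
\chi(F)\le\chi(F_X)+\chi(F_Y)-\max(s,t)\le\mu(se_X+te_Y)+s\alpha_X+t\alpha_Y-\max(s,t).
$$
For $s\ne t$, the right hand side is smaller than $\mu(se_X+te_Y)$. For $s=t$, we have $0<s<r$, and the second inequality is strict, because $G_X$ is stable. So $G$ is stable in all cases.

i) The bundle $N$ is the tensor product of the tangent lines to the two branches of the node. Hence $N\cong\bigotimes_jx_j^*T_X$.

ii) The bundle $\gamma^*\Ho^\vee$ is trivial in Case~(A), and an extension of trivial bundles in Case~(B). The bundle $\gamma^*T_{\Mb}$ is an extension of $N$ by the bundle of first order deformations of the pointed normalization. The contribution of $(Y,y)$ to the latter is constant. The contribution of $X$ is an extension of $H^1(X,T_X)\otimes\Oh_B$ by $\bigoplus_jx_j^*T_X$.

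iii) We use the sequence
$$
0\lra(\End\, E_Y)(-y)\lra\End\, G\lra\End\, G_X\lra0
$$
in Case~(A), and the sequence
$$
0\lra\End\, G\lra\nu_*\End\, G_X\lra\operatorname{End}(\C^r)\lra0
$$
in Case~(B), where $\nu$ is the normalization and the last term is supported at the node. The only endomorphisms of $G_X$ are the scalars, and they come from $G$. Taking direct images, we obtain the assertion with $W=H^1(Y,(\End\, E_Y)(-y))$ and $W=\operatorname{End}(\C^r)$, respectively.
\end{proof}

\begin{Cor}\label{boundary}
Let $m\ge1$.
\par
{\rm i)} We have $H^0\bigl(D,T_\pi(mD)|_D\bigr)=0$.
\par
{\rm ii)} For $\F=\Ho^\vee$ and $\F=T_{\Mb}$, we have $H^0\bigl(D\times_\Delta D,\F(m\Delta)\bigr)=0$.
\end{Cor}

\begin{proof}
i) By Propositions \ref{test} and \ref{moving}~ii), a section pulls back to zero on every test family. It therefore vanishes at all points of $D^\circ$, which is dense in the reduced stack $D$.

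ii) Through two points of $D^\circ$ over the same curve, we may choose test families $\Q^{\rm s}_d$ and $\Q^{\rm s}_{d'}$ over the same morphism $\gamma$. By Proposition~\ref{moving}~i) and Lemma~\ref{descent},
$$
H^0\bigl(\Q^{\rm s}_d\times_B\Q^{\rm s}_{d'},\F(m\Delta)\bigr)=H^0\bigl(B,\gamma^*\F\otimes N^{\otimes m}\bigr).
$$
This is zero by Proposition~\ref{test}~i) and ii). We conclude as before.
\end{proof}

\subsection{The cohomology of the tangent bundle}

By Proposition~\ref{basic}, there is an exact sequence
\begin{equation}\label{tangent}
0\lra\pi^*\Ho^\vee\oplus T^0\lra T_\V\lra\pi^*T_{\Mb}\lra0 .
\end{equation}
Part i) of the Main Theorem is thus a consequence of the following proposition.

\begin{Prop}\label{vanishing}
The groups $H^0$ and $H^1$ of the bundles $T^0$, $\pi^*\Ho^\vee$, and $\pi^*T_{\Mb}$ on $\V$ vanish.
\end{Prop}

\begin{proof}
The groups $H^0$ vanish already on $\U$, by Proposition~\ref{interior} and Lemma~\ref{hodge}~ii). By Corollary~\ref{boundary}~i) and Lemma~\ref{local}~ii), $H^1(\V,T^0)$ injects into $H^1(\U,T^0)$, which is zero.

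Let $\F$ be $\Ho^\vee$ or $T_{\Mb}$, and let $\mathcal R:=R^1\pi_*\Oh_\V$, a quasi-coherent sheaf on $\Mb$. Since $\pi_*\Oh_\V=\Oh_{\Mb}$, we have the exact sequence
$$
0\lra H^1(\Mb,\F)\lra H^1(\V,\pi^*\F)\lra H^0(\Mb,\F\otimes\mathcal R).
$$
Its first term vanishes by Theorem~\ref{hacking} and Lemma~\ref{hodge}~i). Suppose that $s$ is a non-zero section of $\F\otimes\mathcal R$. Its restriction to $\M$ is a section of $\F\otimes\Ho^\vee$, and is therefore zero. Let $\delta$ be the canonical section of $\Oh(\Delta)$, and let $m\ge1$ be minimal with $\delta^ms=0$.

The direct image of $0\to\Oh_\V\to\Oh_\V(D)\to\Oh_D(D)\to0$ shows that
$$
\ker\bigl(\delta\colon\mathcal R\to\mathcal R(\Delta)\bigr)\ \cong\ (\pi_*\Oh_D/\Oh_\Delta)(\Delta).
$$
So $\delta^{m-1}s$ is a non-zero section of $\F(m\Delta)\otimes(\pi_*\Oh_D/\Oh_\Delta)$. As $D\to\Delta$ is faithfully flat, the map $f\mapsto p_1^*f-p_2^*f$ embeds $\pi_*\Oh_D/\Oh_\Delta$ into the direct image of $\Oh_{D\times_\Delta D}$. We obtain a non-zero section of $\F(m\Delta)$ on $D\times_\Delta D$, which contradicts Corollary~\ref{boundary}~ii).
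\end{proof}

\subsection{Passage to the coarse space}

The singularities of $V$ come from points of $\V$ with non-trivial stabilizer. Since $\pi$ is representable, the stabilizer of $(C,E)$ is a subgroup of $\Aut(C)$. Let $\mathcal T^1:=\mathcal Ext^1(\Omega_V,\Oh_V)$ be the sheaf of local first order deformations of $V$.

\begin{Prop}\label{coarse}
{\rm i)} The locus of points of $\V$ with non-trivial stabilizer has codimension at least two.
\par
{\rm ii)} Every global section of $\mathcal T^1$ is supported in codimension at least three.
\end{Prop}

\begin{proof}
i) Let $\sigma\ne1$ be in the stabilizer of $(C,E)$. In a local chart, the fixed locus of $\sigma$ is smooth, and its tangent space is the invariant part of $T_\V$. The sequence \eqref{tangent} is $\sigma$-equivariant. The action on $T_{\Mb}$ is non-trivial, because a general curve has no non-trivial automorphisms. The action on $H^1(C,\Oh_C)$ is non-trivial as well, because $\Aut(C)$ acts faithfully on $\Pic^0(C)$ (\cite{DM}, Theorem~1.13). This proves i).

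ii) Let $F$ be an irreducible component of codimension two of the locus in i), and let $\tau$ be a section of $\mathcal T^1$. We have to show that $\tau$ vanishes near a general point of $F$.

By the preceding argument, the relevant automorphism $\sigma$ fixes a hyperplane in $T_{\Mb}$, and $F$ dominates the corresponding divisor in $\Mb$. For $g\ge4$, the only divisor of curves with non-trivial automorphisms is $\Delta_1$ (\cite{HM}, \S2). So a general point of $F$ has the form $(C,E)$ with $C=X\cup Y$, where $X$ is a general curve of genus $g-1$ and $(Y,y)$ is a general elliptic curve. The automorphism $\sigma$ is the identity on $X$ and the elliptic involution on $Y$.

This point lies in $D^\circ$. Indeed, $D\setminus D^\circ$ is closed, nowhere dense in $D$, and invariant under $\Pic^0$. If it contained $F$, which is a divisor in $D$, then $F$ would be one of its irreducible components, and would be invariant under $\Pic^0$ too. But $\sigma$ acts by $-1$ on the tangent direction $H^1(Y,\Oh_Y)$, so that this direction is not tangent to $F$.

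Let $\varphi\colon\Q^{\rm s}_d\to D$ be the test family through $(C,E)$. We claim that $\sigma$ fixes every point in its image. For $r=1$, this follows from $\sigma^*E_Y\cong E_Y$. For $r\ge2$, there is an isomorphism $\sigma^*E\cong E$. Since $E_X$ is simple, we may scale it to be the identity over $X$. Its restriction to $Y$ is then an isomorphism $\sigma^*E_Y\cong E_Y$ which respects the frame at $y$. It can be glued to the identity of any framed bundle on $X$, and this proves the claim.

The curve $X$ has no non-trivial automorphisms, so all stabilizers along the image of $\varphi$ are equal to $\{1,\sigma\}$. As $\Q^{\rm s}_d$ is connected, the anti-invariant part $\mathcal N$ of $\varphi^*T_\V$ has rank two everywhere. Therefore $V$ has transversal singularities of type $A_1$ along the image of $\varphi$. By \eqref{tangent}, the bundle $\mathcal N$ is an extension of $N$ by $H^1(Y,\Oh_Y)\otimes\Oh$, whence $\det\mathcal N\cong N$.

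Near a transversal $A_1$-singularity, $V$ is a hypersurface $uv=w^2$, and $\mathcal T^1$ is a line bundle on the reduced singular locus. It is dual to the line spanned by the quadratic equation of the normal cone. The pullback of that line to $\Q^{\rm s}_d$ is
$$
\ker\bigl(\Sym^2\Sym^2\mathcal N^\vee\to\Sym^4\mathcal N^\vee\bigr)\ \cong\ (\det\mathcal N^\vee)^{\otimes2}.
$$
Thus $\tau$ pulls back to a section of $N^{\otimes2}$, which is zero by Proposition~\ref{moving}. We have shown that the section $\tau$ of a line bundle on the reduced singular locus vanishes at all general points of $F$. Hence it vanishes in a neighbourhood of such a point.
\end{proof}

\begin{proof}[Proof of part {\rm ii)} of the Main Theorem]
A first order deformation of $Z$ restricts to a class in $\Ext^1(\Omega_V,\Oh_V)$. By Proposition~\ref{coarse}~ii), it is locally trivial on an open subset $V'\subset V$ whose complement has codimension at least three. On $V'$, it is therefore given by a class in $H^1(V',T_V)$.

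Let $c\colon\V\to V$ be the natural morphism. By Proposition~\ref{coarse}~i), it is an isomorphism in codimension one, so the reflexive sheaves $T_V$ and $c_*T_\V$ coincide. The functor $c_*$ is exact in characteristic zero. Using Lemma~\ref{local}~i) and part~i) of the Main Theorem, we find
$$
H^1(V',T_V)=H^1\bigl(c^{-1}(V'),T_\V\bigr)=H^1(\V,T_\V)=0 .
$$
The deformation is thus trivial on $V'$, and hence on $Z$, by Lemma~\ref{normal}. By Proposition~\ref{basic}~ii), this applies to $Z=\Ub$.
\end{proof}

\section{Consequences}

\subsection{Families of projective varieties}

\begin{Cor}
Let $\mathcal Z\to T$ be a proper flat morphism of complex spaces whose fibre over a point $t_0$ is $\Ub(g;\chi,r)$. Then the family is trivial over a neighbourhood of $t_0$. Moreover, the automorphism group scheme of $\Ub(g;\chi,r)$ is discrete.
\end{Cor}

\begin{proof}
By the Main Theorem and GAGA, the base of the semiuniversal deformation of $\Ub$ has zero tangent space. It is therefore a reduced point, and this gives the first statement. Since $\Ub$ and $\V$ are isomorphic in codimension one, we also have $H^0(\Ub,T_{\Ub})=H^0(\V,T_\V)=0$.
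\end{proof}

\subsection{The Hilbert compactification}

Assume that $\chi$ and $r(2g-2)$ are coprime. Then every semistable sheaf in $\Ub$ is stable, and $\V$ is the rigidified stack of stable vector bundles also for $r=1$.

The Hilbert compactification $HC(g;\chi,r)$ of Schmitt \cite{Schm} replaces the sheaves which are not locally free by vector bundles on semistable curves. We use the following facts from \cite{Schm}, Sections 3.1 and 3.4. The space $HC(g;\chi,r)$ is a normal projective variety. It is the coarse space of a smooth proper Deligne--Mumford stack $\mathcal{HC}$, namely the $\mathbb G_m$-rigidification of the moduli stack. This stack contains $\V$ as the open substack on which the curve is stable. Finally, forgetting the bundle is a smooth morphism to the stack of nodal curves.

\begin{Cor}
We have $H^1(\mathcal{HC},T_{\mathcal{HC}})=0$, and the projective variety $HC(g;\chi,r)$ is rigid.
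\end{Cor}

\begin{proof}
A semistable curve which is not stable has at least two nodes. By the smoothness just mentioned, $\mathcal{HC}\setminus\V$ has codimension at least two. Lemma~\ref{local}~i) shows that $H^1(\mathcal{HC},T_{\mathcal{HC}})$ injects into $H^1(\V,T_\V)=0$. The second assertion is part~ii) of the Main Theorem.
\end{proof}

\end{document}
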